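\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rl}{\bar\lambda}
\newcommand{\rmu}{\bar\mu}
\newcommand{\rd}{\bar\delta}

\begin{document}

\title{Directed FCFS Bipartite Matching with Deferrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents and goods of several types arrive in Poisson streams. Each type of good has a FCFS waiting list, and an agent of type $c$ joins list $s$ a fixed time $d_{s,c}\in[0,\infty]$ after its arrival. Weiss calculated the matching rates and waiting times when every $d_{s,c}$ is $0$ or $\infty$. We calculate them in closed form for all $d$. We also prove a converse: every matrix of matching rates that a stable policy can produce is produced by exactly one normalized $d$. Among policies with these rates, this one gives every agent type a mean wait within the best possible load dependent factor of that type's optimum, and it has the optimal tail exponent. Finally, under complete resource pooling we find the heavy traffic matching rates of every rule that ranks agents by waiting time plus match dependent points.
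\end{abstract}

\begin{quotation}
\noindent
\begin{compactitem}[ ]
\item \ref{sec.intro}. Introduction
\item \ref{sec.model}. The Model and Known Results
\item \ref{sec.chain}. A Markov Chain of Ages and Its Normalizing Constant
\item \ref{sec.rates}. Calculation of Matching Rates and Waiting Times
\item \ref{sec.design}. Prescribing the Matching Rates
\item \ref{sec.waits}. Waiting Times, Comparison with Other Policies
\item \ref{sec.heavy}. Heavy Traffic, Symmetric Matching, and Point Systems
\item \ref{sec.example}. An Example with Two Regions
\end{compactitem}
\end{quotation}

\section{Introduction}
\label{sec.intro}

Waiting lists seldom treat all compatible candidates alike. An organ may go to a local patient unless a distant one has waited much longer. A ride request is shown to remote drivers only when it has aged, and a computer system sends a second copy of a job after a timeout. In each case time offsets control who is matched with whom, while the supply is still shared. The exactly solved first come first served (FCFS) matching models lack this control. Once the arrival rates are given, only the compatibility graph can be chosen, and only finitely many matrices of matching rates result.

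We add such offsets to the directed matching model of Adan, Kleiner, Righter and Weiss \cite{akrw}. An agent of type $c$ joins the list for goods of type $s$ when it has waited a time $d_{s,c}$, which we call a deferral. A good goes to the first agent on its list, and is lost if the list is empty. For $d_{s,c}\in\{0,\infty\}$, Weiss \cite{weiss} obtained:
\begin{compactitem}[-]
\item the normalizing constant, the matching rates, and the waiting time distributions;
\item convergence of the matching rates in heavy traffic, under complete resource pooling, to those of the symmetric model of \cite{ckw,aw}.
\end{compactitem}
Our main results are:
\begin{compactitem}[-]
\item We find the stationary distribution, the normalizing constant, the matching rates and the waiting time distributions for arbitrary deferrals (Theorems \ref{thm.product}--\ref{thm.trees}).
\item We show that normalized deferrals are in one to one correspondence with the matching rates of all stable policies (Theorem \ref{thm.design}). So the formulas cover the whole achievable region.
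\item We compare with all policies that have the same matching rates. The mean wait of every type is within a factor $1/(1-\rho_{\max})$ of its own optimum, where $\rho_{\max}$ is the largest utilization of a type of good, and no policy can guarantee a smaller factor. The tail exponent is optimal, and the overall mean is optimal up to an explicit additive term (Theorem \ref{thm.waits}).
\item We solve the symmetric model with deferrals, and extend the heavy traffic result to every rule that ranks agents by waiting time plus points (Theorems \ref{thm.symmetric} and \ref{thm.heavy}).
\end{compactitem}
These results have two limits. Deferred FCFS need not minimize the overall mean wait exactly, as an example in Section \ref{sec.waits} shows. Also, if a good that finds its list empty is given to an agent who has not yet joined the list, we obtain the matching rates only in heavy traffic. At a fixed load we then get stability and upper bounds on the waits.

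We turn to related work. The product form without deferrals is due to Gardner et al.\ \cite{gardner}, and belongs to the theory of order independent queues \cite{bkk}. Extensions appear in \cite{token,swap} and a survey in \cite{gr}. In these models the service rates depend on the order of the waiting customers and not on their ages. Later work on FCFS matching includes faster recursions \cite{cd}, and heavy traffic analysis and design of the compatibility graph without complete resource pooling \cite{acg,hcg}.

With one agent type, our model is a single server whose rate depends on the wait of the first customer in line. That queue was solved by Bekker et al.\ \cite{bekker}. Systems with several queues and time thresholds have been studied by discretization \cite{koole} and in a mean field limit \cite{hellemans}. Ding, McCormick and Nagarajan \cite{ding} analyze waiting time plus points in a fluid model. Ashlagi et al.\ \cite{ashlagi} view waiting times as fluctuating dual prices, and our Corollary \ref{cor.cost} is an analog of their bound on the allocative loss. Comte et al.\ \cite{polytope} study the polytope of achievable rates in non-bipartite matching, and reach its interior by a convexity argument on policies.

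Section \ref{sec.model} contains the definitions and the results we quote. Sections \ref{sec.chain} and \ref{sec.rates} solve the model, and show that the matching rates are the gradient of a function of $d$. Section \ref{sec.design} proves that this function is concave and inverts its gradient. Section \ref{sec.waits} bounds the waiting times, Section \ref{sec.heavy} treats heavy traffic, and Section \ref{sec.example} works out an example.

\section{The Model and Known Results}
\label{sec.model}

There are $I$ agent types $c\in\cC$ and $J$ good types $s\in\cS$. They arrive in independent Poisson processes with positive rates $\lambda_c$ and $\mu_s$, whose totals are $\rl$ and $\rmu$. A \emph{deferral matrix} has entries $d_{s,c}\in[0,\infty]$, with at least one finite entry for each $c$. It is \emph{normalized} if $\min_s d_{s,c}=0$ for each $c$.

\begin{definition}[Deferred FCFS Matching]
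An agent of type $c$ that arrives at time $t$ joins list $s$ at the \emph{listing time} $t+d_{s,c}$, if it is still unmatched. An arriving good of type $s$ is matched with the agent on list $s$ whose listing time is earliest, and this agent leaves the system. If list $s$ is empty, the good is lost.
\end{definition}

The system starts empty. Ties have probability zero and are ignored.

\paragraph{Notation}
The compatibility graph is $\cG=\{(s,c):d_{s,c}<\infty\}$, and $\Delta$ is the largest finite deferral. As in \cite{weiss}, $\cS(C)$ is the set of neighbors of $C\subseteq\cC$, and $\cU(S)$ is the set of agent types whose neighbors all lie in $S\subseteq\cS$. Sums of rates over sets are written $\lambda_C,\mu_S$. We put $\rd=\rmu-\rl$ and $\rho=\rl/\rmu$. Unit vectors are $e_s,e_c$, and $\one$ is the vector of ones. Sums over pairs $(s,c)$, including inner products such as $m\cdot d$, run over $\cG$ unless stated otherwise.

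\begin{definition}[Stability Condition]
The stability condition is
\begin{equation}
\label{eqn.stable}
\lambda_C<\mu_{\cS(C)}\qquad\text{for all nonempty } C\subseteq\cC .
\end{equation}
\end{definition}

If $\Delta=0$, the matching depends only on the i.i.d.\ sequence of arriving types, and we have the model of \cite{akrw,weiss}. In that case Weiss shows that the distinct waiting types, in order of first appearance, are $C_1,\dots,C_k$ with probability
\[
B\prod_{l=1}^k\frac{\lambda_{C_l}}{\mu_{\cS(\{C_1,\dots,C_l\})}-\lambda_{\{C_1,\dots,C_l\}}}.
\]
He obtains $B$, the matching rates and the waiting times as sums over such sequences. With deferrals the lists order the agents differently, so we need another description of the state.

Besides standard facts on Markov chains and Poisson processes, we use three results.

\paragraph{The Pr\'ekopa--Leindler inequality and its equality case \cite{prekopa,dubuc}}
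Let $f,g,h\ge0$ have finite positive integrals on $\R^n$, and let $h(\frac{u+v}2)\ge\sqrt{f(u)g(v)}$ for all $u,v$. Then $\int h\ge(\int f\int g)^{1/2}$. If equality holds, then $g$ is almost everywhere a constant multiple of a translate of $f$.

\paragraph{The FKG inequality for densities \cite{kr}}
If a probability density on $\R^n$ satisfies $p(u\vee v)p(u\wedge v)\ge p(u)p(v)$ for all $u,v$, then $P(A\cap A')\ge P(A)P(A')$ for all increasing events $A,A'$.

\paragraph{Brion's formula \cite{brion,barvinok}}
Let $P\subset\R^n$ be a full dimensional polyhedron that contains no line. Suppose that exactly $n$ edges leave each vertex $v$, in directions $u^v_1,\dots,u^v_n$. If $\varphi$ is linear, $e^\varphi$ is integrable on $P$, and all $\varphi(u^v_i)\neq0$, then
\[
\int_Pe^{\varphi}=\sum_v e^{\varphi(v)}\,\frac{|\det(u^v_1,\dots,u^v_n)|}{\prod_i(-\varphi(u^v_i))}.
\]

\section{A Markov Chain of Ages and Its Normalizing Constant}
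\label{sec.chain}

For $y\in\R^J$ define
\begin{equation}
\label{eqn.TFV}
T_c(y)=\min_s\,(y_s+d_{s,c}),\qquad F(y)=\sum_c\lambda_cT_c(y),\qquad V(y)=\mu\cdot y-F(y).
\end{equation}
Let $\sigma_c(y)$ be the minimizing $s$, which is unique for almost every $y$. The function $V$ is convex and piecewise linear. Put
\begin{equation}
\label{eqn.Z}
Z=\prod_s\mu_s\int_{\R_+^J}e^{-V(y)}dy,\qquad B=1/Z.
\end{equation}
When $Z<\infty$, let $Y$ be a random vector with density $p(y)=B\prod_s\mu_s\,e^{-V(y)}$ on $\R_+^J$. Let $\Omega=\{y:\min_sy_s=0\}$, with Lebesgue measure on each of its $J$ faces.

\begin{proposition}
\label{prop.Y}
Assume (\ref{eqn.stable}). Then $V(y)\ge\epsilon\max_sy_s-\rl\Delta$ on $\R_+^J$ for some $\epsilon>0$, so $Z<\infty$. The variable $M=\min_sY_s$ is exponential with rate $\rd$. It is independent of $Y^0=Y-M\one$, whose density on $\Omega$ is proportional to $e^{-V}$.
\end{proposition}

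\begin{proof}
Let $S_t=\{s:y_s>t\}$. Then
\begin{equation}
\label{eqn.levels}
V(y)+\rl\Delta\ \ge\ \mu\cdot y-\sum_c\lambda_c\min_{s\in\cS(c)}y_s=\int_0^\infty\big(\mu_{S_t}-\lambda_{\cU(S_t)}\big)\,dt .
\end{equation}
By (\ref{eqn.stable}), $\mu_S>\lambda_{\cU(S)}$ for every nonempty $S$. This gives the first claim. The rest holds because $(t,y)\mapsto y+t\one$ maps $\R_+\times\Omega$ onto $\R_+^J$, preserves measure, and satisfies $V(y+t\one)=V(y)+\rd t$.
\end{proof}

Let $X(N)$ list the types and ages of the unmatched agents just before the $N$th arrival, counting both agents and goods. This is a Markov chain. Its states are $\emptyset$ and
\[
x=((c^1,a_1),\dots,(c^L,a_L)),\qquad a_1>\dots>a_L>0.
\]
Let $\Lambda(dx)=\prod_l\lambda_{c^l}\,da_l$, with $\Lambda(\{\emptyset\})=1$. Define
\[
H_s(x)=\max\big(0,\ \max_l\,(a_l-d_{s,c^l})\big),\qquad H(x)=\sum_s\mu_sH_s(x).
\]
Thus $H_s$ is the time that the first agent on list $s$ has spent on that list.

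\begin{theorem}[Product Form with Deferrals]
\label{thm.product}
The chain $X(N)$ is positive recurrent if and only if (\ref{eqn.stable}) holds. Its stationary distribution is then
\begin{equation}
\label{eqn.pi}
\pi(dx)=B\prod_se^{-\mu_sH_s(x)}\ \prod_{l=1}^L\lambda_{c^l}\,da_l .
\end{equation}
Equivalently, draw $Y$, and then let the ages of the type $c$ agents be a Poisson process of rate $\lambda_c$ on $[0,T_c(Y)]$, independently for different $c$.
\end{theorem}

\begin{proof}
The number of waiting agents with types in $C$ dominates an M/M/1 queue with rates $\lambda_C$ and $\mu_{\cS(C)}$. Hence (\ref{eqn.stable}) is necessary. Assume that it holds.

Let $\xi_s$ be independent exponential variables with rates $\mu_s$. Then
\begin{equation}
\label{eqn.dual}
e^{-H(x)}=P\big(\xi_s\ge H_s(x)\text{ for all }s\big)=P\big(a_l\le T_{c^l}(\xi)\text{ for all }l\big).
\end{equation}
For fixed $y\ge0$, the restriction of $\Lambda$ to $\{x:a_l\le T_{c^l}(y)\text{ for all }l\}$ is $e^{F(y)}$ times the law of independent Poisson processes on the intervals $[0,T_c(y)]$. So $e^{-H}\Lambda$ has total mass $Ee^{F(\xi)}=Z$, and the two descriptions of $\pi$ agree.

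We now show that $e^{-H}\Lambda$ is invariant. Put $\nu=\rl+\rmu$. A transition consists of an arrival, followed by an increase of all ages by an exponential time of rate $\nu$. Write $x\oplus(c,a)$ for $x$ with one more agent, of type $c$ and age $a$. We calculate $\nu$ times the measure just after the arrival. It has three parts.

\paragraph{Case (i): an agent arrives.}
This puts the measure $\lambda_ce^{-H(x)}\Lambda(dx)$ on the states $x\oplus(c,0)$. Since $d\ge0$, we have $H(x\oplus(c,0))=H(x)$.

\paragraph{Case (ii): a good is lost.}
This contributes $(\rmu-g(x))e^{-H(x)}\Lambda(dx)$, where $g(x)=\sum_s\mu_s1(H_s(x)>0)$.

\paragraph{Case (iii): a good is matched.}
In state $x\oplus(c,a)$, a good of type $s$ takes the added agent when $a-d_{s,c}>H_s(x)$. We have
\[
H(x\oplus(c,a))=\sum_s\mu_s\max(H_s(x),\,a-d_{s,c}),
\]
so the total rate of the goods that take this agent is $\frac{\partial}{\partial a}H(x\oplus(c,a))$. As $a$ goes from $0$ to $\infty$, $H(x\oplus(c,a))$ goes from $H(x)$ to $\infty$. The contribution at $x$ therefore has $\Lambda$-density
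\[
\sum_c\lambda_c\int_0^\infty\frac{\partial H(x\oplus(c,a))}{\partial a}\,e^{-H(x\oplus(c,a))}da=\rl\,e^{-H(x)} .
\]

Cases (ii) and (iii) add up to $(\nu-g)e^{-H}\Lambda$. In particular the state $\emptyset$ again has mass $1$ after the transition. Let $x\ne\emptyset$, and write $x-t$ for $x$ with all ages reduced by $t$. After the exponential time the $\Lambda$-density at $x$ is
\[
e^{-\nu a_L-H(x-a_L)}+\int_0^{a_L}\big(\nu-g(x-t)\big)\,e^{-\nu t-H(x-t)}dt ,
\]
where the first term comes from Case (i). Since $\frac{d}{dt}H(x-t)=-g(x-t)$ almost everywhere, the integrand is $-\frac d{dt}e^{-\nu t-H(x-t)}$. The sum is therefore $e^{-H(x)}$, and $\pi$ is invariant.

The state $\emptyset$ is reached from any state by a long enough run of suitable goods. A chain with an accessible state and an invariant probability is positive recurrent, and that probability is unique.
\end{proof}

When $\Delta=0$ we have $H=\sum_l(a_l-a_{l+1})\mu_{\cS(\{c^1,\dots,c^l\})}$, with $a_{L+1}=0$. Integrating out the ages in (\ref{eqn.pi}) then gives the product form of \cite{gardner,akrw}.

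\section{Calculation of Matching Rates and Waiting Times}
\label{sec.rates}

Assume (\ref{eqn.stable}). The system regenerates at $\emptyset$, so long run averages exist almost surely.

\begin{definition}[Matching Rates and Waiting Times]
The rate $m_{s,c}$ is the long run number of $(s,c)$ matches per unit time. The loss rate of type $s$ is $\delta_s=\mu_s-\sum_cm_{s,c}$. The variable $W_c$ has the long run distribution of the waits of type $c$ agents, measured from arrival. The variable $W_{s,c}$ is defined likewise for those matched with type $s$.
\end{definition}

The fractions used in \cite{weiss} are $r_{s,c}=m_{s,c}/\rmu$ and $r_{s,\emptyset}=\delta_s/\rmu$.

\begin{theorem}[Matching Rates and Waiting Times]
\label{thm.rates}
The type of good that a type $c$ agent receives, and its wait, are jointly distributed as $(\sigma_c(Y),T_c(Y))$. In particular, for $(s,c)\in\cG$,
\begin{equation}
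\label{eqn.m}
m_{s,c}=\lambda_cP(\sigma_c(Y)=s)=\frac{\partial\log Z}{\partial d_{s,c}}>0 .
\end{equation}
The density of $Y_s$ is continuous on $[0,\infty)$, and its value at $0$ is $\delta_s>0$. Regard $Z$ and $m$ as functions of $\lambda$. Whenever $\lambda+\theta e_c$ is positive and satisfies (\ref{eqn.stable}),
\begin{equation}
\label{eqn.mgf}
Ee^{\theta W_c}=\frac{Z(\lambda+\theta e_c)}{Z(\lambda)},\qquad
Ee^{\theta W_{s,c}}=\frac{\lambda_c}{\lambda_c+\theta}\,\frac{(Zm_{s,c})(\lambda+\theta e_c)}{(Zm_{s,c})(\lambda)} .
\end{equation}
\end{theorem}

\begin{proof}
Let $\phi$ be bounded and measurable. Counting matches as in Case (iii),
\[
m_{s,c}E\phi(W_{s,c})=B\lambda_c\int\Lambda(dx)\int_0^\infty\phi(a)\,\mu_s1\big(a-d_{s,c}>H_s(x)\big)e^{-H(x\oplus(c,a))}da .
\]
The inner integral equals
\[
E\big[\phi(T_c(\xi));\ \sigma_c(\xi)=s,\ \xi_{s'}\ge H_{s'}(x)\text{ for all }s'\big].
\]
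To see this, condition on $\xi_s=a-d_{s,c}$. Each other $\xi_{s'}$ must then exceed $\max(H_{s'}(x),a-d_{s',c})$. Now integrate over $x$, as we did after (\ref{eqn.dual}). This replaces the last condition by the factor $e^{F(\xi)}$, and gives
\[
m_{s,c}E\phi(W_{s,c})=\lambda_cE\big[\phi(T_c(Y));\ \sigma_c(Y)=s\big].
\]
This is the first claim.

The function $F$ is Lipschitz in $d$, and $\partial F/\partial d_{s,c}=\lambda_c1(\sigma_c(y)=s)$ for almost every $y$. By dominated convergence, $Z$ is continuously differentiable in the finite entries of $d$, and the equalities in (\ref{eqn.m}) hold. The rate is positive because $\sigma_c(y)=s$ whenever the other coordinates exceed $y_s+\Delta$.

Next, $\partial_sV=\mu_s-\sum_c\lambda_c1(\sigma_c=s)$. Hence $\delta_s=E\,\partial_sV(Y)=-\int\partial_sp$, which is the integral of $p$ over the face $y_s=0$. Continuity of the density follows by dominated convergence. Finally, multiplying $e^{-V}$ by $e^{\theta T_c}$ replaces $\lambda_c$ by $\lambda_c+\theta$, which gives (\ref{eqn.mgf}).
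\end{proof}

We next evaluate the integrals as finite sums. Form $\cG^+$ by adding to $\cG$ a node $\emptyset$, which represents loss and is adjacent to every good type. Put $d_{s,\emptyset}=0$ and $w_\emptyset=0$. For $(y,w)\in\R^J\times\R^I$ define the slacks and the polyhedron
\[
\ell_{s,c}=y_s+d_{s,c}-w_c,\qquad P_d=\{(y,w):\ \ell_{s,c}\ge0\text{ for all }(s,c)\in\cG^+\}.
\]
This is the dual feasible set of the transportation problem with costs $d$. Its constraints say that $y\ge0$ and $w_c\le T_c(y)$. Integrating over $w$ shows that
\begin{equation}
\label{eqn.poly}
Z=\prod_s\mu_s\prod_c\lambda_c\int_{P_d}e^{\lambda\cdot w-\mu\cdot y}\,dy\,dw .
\end{equation}

A spanning tree $\cT$ of $\cG^+$ determines one point $(y,w)$ whose slacks vanish on $\cT$. Call $\cT$ \emph{feasible} if this point is in $P_d$. The tree also carries a unique flow $f^\cT$, zero off $\cT$ and possibly negative, such that
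\[
\sum_sf^\cT_{s,c}=\lambda_c\quad(c\in\cC),\qquad \sum_{c\in\cC\cup\{\emptyset\}}f^\cT_{s,c}=\mu_s\quad(s\in\cS).
\]
On an edge whose removal separates $S\cup C$ from the node $\emptyset$, the flow is $\pm(\mu_S-\lambda_C)$. Call $d$ \emph{generic} if its alternating sum around every cycle of $\cG^+$ is nonzero.

\begin{theorem}[Closed Form]
\label{thm.trees}
Let $d$ be generic, and suppose that no edge of a feasible tree has zero flow. Then
\begin{equation}
\label{eqn.trees}
B^{-1}=\sum_{\cT}\omega_\cT,\qquad m_{s,c}=B\sum_\cT\omega_\cT f^\cT_{s,c},\qquad
\omega_\cT=\frac{\prod_s\mu_s\prod_c\lambda_c}{\prod_{e\in\cT}f^\cT_e}\;e^{f^\cT\cdot d},
\end{equation}
where the sums are over the feasible trees. All other stable cases are limits of these.
\end{theorem}

\begin{proof}
The polyhedron $P_d$ contains no line, since $\cG^+$ is connected. The slacks around a cycle cannot all vanish, since $d$ is generic. So the vertices of $P_d$ correspond one to one to the feasible trees. Near the vertex of $\cT$, the slacks $(\ell_e)_{e\in\cT}$ are coordinates with Jacobian $\pm1$, in which $P_d$ is the positive orthant. By the flow equations,
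\[
\lambda\cdot w-\mu\cdot y=f^\cT\cdot d-\sum_{e\in\cT}f^\cT_e\ell_e .
\]
Brion's formula applied to (\ref{eqn.poly}) gives the first sum. The set of feasible trees is constant near a generic $d$, so (\ref{eqn.m}) gives the second. The excluded parameters lie on finitely many hyperplanes, and $Z$ and $m$ are continuous in $(\lambda,\mu,d)$ by dominated convergence.
\end{proof}

The feasible trees do not depend on the rates. Substituting (\ref{eqn.trees}) in (\ref{eqn.mgf}) therefore gives the moment generating functions of all the waiting times as well.

\section{Prescribing the Matching Rates}
\label{sec.design}

\begin{definition}[Stable Policy]
A stable policy is a possibly randomized matching of the arrivals on the whole time axis with the following properties. It is jointly stationary with the arrivals. Every agent is matched with a later good, and the mean waits are finite. For every $t$, the arrivals after $t$ are independent of the arrivals and matches up to $t$. Its matching rates are the intensities of the $(s,c)$ matches.
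\end{definition}

Under (\ref{eqn.stable}), deferred FCFS in steady state is a stable policy. Let
\[
\cM=\Big\{m\ge0:\ \sum_sm_{s,c}=\lambda_c\text{ for all }c,\quad\sum_cm_{s,c}<\mu_s\text{ for all }s\Big\}.
\]
Here $m$ is indexed by all of $\cS\times\cC$. Incompatibilities are expressed by zero entries.

\begin{theorem}[Design Theorem]
\label{thm.design}
The matching rates of every stable policy lie in $\cM$. For every $m\in\cM$ there is exactly one normalized deferral matrix $d$ under which deferred FCFS is stable and has matching rates $m$. It is finite exactly on the support of $m$, and its finite entries maximize the concave function $\log Z(d)-m\cdot d$.
\end{theorem}

\begin{proof}
\emph{Necessity.} All agents are matched, so $\sum_sm_{s,c}=\lambda_c$. By Little's law the number waiting at time $0$ is finite, so it is at most some $K$ with positive probability. Independently of this event, $(0,1]$ contains no agents and $K+1$ goods of type $s$ with positive probability. One of these goods is then lost. Hence $\sum_cm_{s,c}<\mu_s$.

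\emph{Existence.} Let $m\in\cM$, let $\cG$ be its support, and let $\delta_s=\mu_s-\sum_cm_{s,c}$. Then (\ref{eqn.stable}) holds, since $\lambda_C\le\sum_{s\in\cS(C)}\sum_cm_{s,c}<\mu_{\cS(C)}$. Formula (\ref{eqn.Z}) defines a continuously differentiable function $Z(d)$ on all of $\R^\cG$. We have
\begin{equation}
\label{eqn.U}
V(y)+m\cdot d=\delta\cdot y+U(y),\qquad U(y)=\sum_{s,c}m_{s,c}\big(y_s+d_{s,c}-T_c(y)\big),
\end{equation}
and every term of $U$ is nonnegative. Consider
\[
\Theta(d)=e^{-m\cdot d}Z(d)=\prod_s\mu_s\int_{\R^J_+}e^{-\delta\cdot y-U(y)}dy .
\]
It is unchanged when $d_{s,c}$ is replaced by $d_{s,c}+v_c$, so it suffices to maximize it over normalized $d$. For such $d$ we have $T_c(y)\le\max_sy_s$. Hence $U(y)\to\infty$ for every $y$ as $\|d\|\to\infty$. The integrand is dominated by $e^{-\delta\cdot y}$, so $\Theta(d)\to0$. Thus $\Theta$ attains its maximum over $\R^\cG$ at a normalized $d$. There $\nabla\log Z=m$, and by (\ref{eqn.m}) this $d$ has matching rates $m$.

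\emph{Concavity and uniqueness.} We have $\frac12(P_d+P_{d'})\subseteq P_{(d+d')/2}$. Apply the Pr\'ekopa--Leindler inequality to the restrictions of $e^{\lambda\cdot w-\mu\cdot y}$ to $P_d$, $P_{d'}$ and $P_{(d+d')/2}$. By (\ref{eqn.poly}),
\begin{equation}
\label{eqn.PL}
Z\big(\tfrac{d+d'}2\big)\ge\sqrt{Z(d)Z(d')},
\end{equation}
so the continuous function $\log Z$ is concave.

Let $d$ and $d'$ be normalized and have matching rates $m$. By (\ref{eqn.m}), both are finite exactly on $\cG$ and both are critical points of $\log\Theta$. Both therefore maximize $\Theta$, which forces equality in (\ref{eqn.PL}). It follows that $P_{d'}=P_d+(u,v)$ for some vector $(u,v)$, because closed convex sets with interior that agree almost everywhere are equal. Now
\[
\min_{P_d}y_s=0,\qquad\max_{P_d}\,(w_c-y_s)=d_{s,c},
\]
and likewise for $d'$. Hence $u=0$ and $d'_{s,c}=d_{s,c}+v_c$. Normalization gives $v=0$.
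\end{proof}

If the aim is a small linear cost, the deferrals can be written down directly.

\begin{corollary}[Linear Costs]
\label{cor.cost}
Assume (\ref{eqn.stable}), and let $m$ be the matching rates under $d$. Then $m\cdot d\le m'\cdot d+J-1$ for every $m'\in\cM$ supported on $\cG$. So for costs $k_{s,c}\ge0$ on $\cG$ and $\theta>0$, the deferrals $d=\theta k$ give a cost per unit time that exceeds that of any stable policy on $\cG$ by at most $(J-1)/\theta$.
\end{corollary}

\begin{proof}
Integration by parts gives $E[Y_s\partial_sV(Y)]=1$. Also $y\cdot\nabla V(y)=V(y)+\sum_c\lambda_cd_{\sigma_c(y),c}$. Taking expectations,
\begin{equation}
\label{eqn.energy}
EV(Y)+m\cdot d=J .
\end{equation}
Identity (\ref{eqn.U}) for $m'$ gives $V(Y)+m'\cdot d\ge\rd M$. Since $E[\rd M]=1$, the claim follows.
\end{proof}

\section{Waiting Times, Comparison with Other Policies}
\label{sec.waits}

Fix $m\in\cM$. Let $\cG$ be its support, $\delta$ its loss rates, and $d$ its normalized deferral matrix. We write $W_c$ for the waits under $d$, and $W'_c$ for those under any other stable policy with matching rates $m$.

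One such policy is \emph{random splitting}, which places a type $c$ agent on the single list $s$ with probability $m_{s,c}/\lambda_c$. The lists are then separate M/M/1 queues, and
\begin{equation}
\label{eqn.split}
EW'_c=\sum_s\frac{m_{s,c}}{\lambda_c\delta_s}.
\end{equation}
So it is easy to attain the rates $m$ by giving up pooling. We show that deferrals attain them and keep its benefit. We begin with two elementary lower bounds.

\begin{proposition}
\label{prop.lower}
Let $\gamma_C=\mu_{\cS(C)}-\lambda_C$. For all $s$ and $c$, all nonempty $C$, and all $w\ge0$,
\[
EW'_c\ge\frac{m_{s,c}}{\lambda_c\mu_s},\qquad\quad
\sum_{c\in C}\lambda_cE(W'_c-w)^+\ge\frac{\lambda_C}{\gamma_C}e^{-\gamma_Cw}.
\]
In particular, the mean wait of all agents is at least $1/\rd$.
\end{proposition}

\begin{proof}
Let $Q_c$ be the number of type $c$ agents waiting at time $0$. Poisson arrivals see time averages, so $m_{s,c}\le\mu_sP(Q_c>0)\le\mu_sEQ_c=\mu_s\lambda_cEW_c'$.

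By Little's law, the sum in the second inequality is the mean number of agents with types in $C$ that arrived before $-w$ and still wait at time $0$. Let $A$ count arrivals of types in $C$, and let $D$ count goods of types in $\cS(C)$. The number in question is at least $\sup_{t\ge w}(A[-t,-w]-D[-t,0])^+$. This supremum is the corresponding number in a FCFS M/M/1 queue with rates $\lambda_C$ and $\mu_{\cS(C)}$, whose sojourn time is exponential with rate $\gamma_C$. For the last claim take $C=\cC$ and $w=0$.
\end{proof}

Define the largest utilization, the smallest spare capacity, and a measure of connectivity by
\[
\rho_{\max}=\max_s\Big(1-\frac{\delta_s}{\mu_s}\Big),\qquad
\gamma=\min_{C\neq\emptyset}\gamma_C,\qquad
\kappa=\min_{S\ne\emptyset,\cS}\ \sum_c\min\Big(\sum_{s\in S}m_{s,c},\sum_{s\notin S}m_{s,c}\Big).
\]
We have $\kappa>0$ when $\cG$ is connected, and we put $\kappa=\infty$ if $J=1$.

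\begin{theorem}[Waiting Time Guarantees]
\label{thm.waits}
Let $c$ be an agent type, and let $h$ be any good type with $d_{h,c}=0$.
\begin{compactenum}[(i)]
\item $EW_c\le m_{h,c}/(\lambda_c\delta_h)$. This is a single term of the sum (\ref{eqn.split}).
\item $EW_c\le EW'_c/(1-\rho_{\max})$. No choice of policy can guarantee a smaller function of $\rho_{\max}$ as a factor for all types at once.
\item $Ee^{\theta W_c}<\infty$ for all $\theta<\gamma$, whereas every stable policy with rates $m$ has $Ee^{\gamma W'_{c'}}=\infty$ for some $c'$.
\item If $\kappa>0$, then
\[
EW_c\le\frac1{\rd}+\frac{4J+2\log(\rd/\delta_h)}{\kappa}.
\]
\end{compactenum}
\end{theorem}

\begin{proof}
(i) We have $T_c(y\wedge y')=\min(T_c(y),T_c(y'))$ and $T_c(y\vee y')\ge\max(T_c(y),T_c(y'))$. So $p$ satisfies the hypothesis of the FKG inequality. So does its normalized restriction to $\{T_c>w\}$, since this set is closed under $\vee$ and $\wedge$.

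Let $w\ge0$ and $\eta>0$. The events $\{Y_h>w+\eta\}$ and $\{M>w\}$ are increasing, and the second implies $T_c(Y)>w$. Hence
\[
P\big(Y_h>w+\eta\mid T_c(Y)>w\big)\le P\big(Y_h>w+\eta\mid M>w\big)=P(Y_h>\eta),
\]
where the equality follows from Proposition \ref{prop.Y}. Taking complements,
\[
P\big(Y_h-\eta\le w<T_c(Y)\big)\ge P(Y_h\le\eta)\,P(W_c>w).
\]
Integrating over $w\ge0$ gives
\[
E\big(\eta-(Y_h-T_c(Y))\big)^+\ge P(Y_h\le\eta)\,EW_c .
\]
Here $Y_h\ge T_c(Y)$, because $d_{h,c}=0$. Divide by $\eta$ and let $\eta\to0$. By Theorem \ref{thm.rates}, the left side tends to $P(Y_h=T_c(Y))=m_{h,c}/\lambda_c$, and the right side tends to $\delta_hEW_c$.

(ii) By (i) and Proposition \ref{prop.lower}, $EW_c\le(\mu_h/\delta_h)EW'_c$, which gives the bound. For sharpness, take one good type of rate $1$ and $I$ agent types of rate $\rho/I$. All stable policies have the same matching rates. By Proposition \ref{prop.lower}, each gives some type a mean wait of at least $1/(1-\rho)$. With priority, that type would wait $1/(1-\rho/I)$. Now let $I\to\infty$.

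(iii) For $0\le\theta<\gamma$ the rates $\lambda+\theta e_c$ satisfy (\ref{eqn.stable}), so the first expression in (\ref{eqn.mgf}) is finite. For the second claim take $C$ with $\gamma_C=\gamma$ in Proposition \ref{prop.lower}, multiply by $e^{\gamma w}$, and integrate over $w\ge0$. The right side diverges, and the left side is at most $\gamma^{-2}\sum_{c'}\lambda_{c'}Ee^{\gamma W'_{c'}}$.

(iv) Let $\tilde V=V+m\cdot d$. By (\ref{eqn.U}) and (\ref{eqn.energy}), $0\le U\le\tilde V$ on $\R_+^J$ and $E\tilde V(Y)=J$. Choose $y^*\ge0$ with $\tilde V(y^*)\le J$. By convexity, $\tilde V(\frac{y+y^*}2)\le\frac12\tilde V(y)+\frac J2$. Therefore
\[
\int_{\R_+^J}e^{-\tilde V/2}\le e^{J/2}\,2^J\int_{\R_+^J}e^{-\tilde V},
\qquad\text{and so}\qquad Ee^{U(Y)/2}\le(2\sqrt e)^J .
\]
The integral of $p$ over the face $y_h=0$ is $\delta_h$, and $p(y+t\one)=e^{-\rd t}p(y)$. Hence $P(Y_h=M)=\delta_h/\rd$. It follows that there is a point $z$ with
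\[
z_h=\min_sz_s,\qquad U(z)\le2\log\big((2\sqrt e)^J\rd/\delta_h\big)\le3J+2\log(\rd/\delta_h).
\]

Given $y$, put $\phi_s=y_s-z_s$ and $\psi_{c'}=T_{c'}(y)-T_{c'}(z)$. Comparing the terms of $U(y)$ and $U(z)$ gives
\[
\sum_{s,c'}m_{s,c'}|\phi_s-\psi_{c'}|\le U(y)+U(z).
\]
Let $\min\phi<t<\max\phi$. Taking $S=\{s:\phi_s>t\}$ in the definition of $\kappa$, we see that the pairs for which $t$ lies between $\phi_s$ and $\psi_{c'}$ have total weight at least $\kappa$. Integration over $t$ gives $\kappa(\max\phi-\min\phi)\le U(y)+U(z)$. Since $y_h-y_s\le\phi_h-\phi_s$ for every $s$,
\[
T_c(y)\le y_h\le\min_sy_s+\frac{U(y)+U(z)}\kappa .
\]
Put $y=Y$, and use $EM=1/\rd$ and $EU(Y)\le J$.
\end{proof}

By (ii), deferred FCFS is asymptotically optimal for every type in light traffic. By (iv) and Proposition \ref{prop.lower}, its overall mean wait is optimal up to an additive constant as $\rd\to0$, provided that $\kappa$ and the ratios $\delta_s/\rd$ stay away from zero. For the model of \cite{weiss}, part (i) holds for every $h$ compatible with $c$.

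Exact optimality of the overall mean is false. Take two good types of rate $1$ and three agent types of rate $1/2$. Let $c_1$ use only $s_1$, let $c_2$ use only $s_2$, and let $c_3$ use both. Compare FCFS with the policy that gives priority to $c_1$ and $c_2$, which is the least redundant first policy of \cite{lrf}. Run both on the same arrivals. By induction, the priority policy never has more agents of type $c_1$, of type $c_2$, or in total. Indeed, if it loses a good $s_1$ that FCFS uses, it holds only agents of type $c_2$, so its total was strictly smaller; the same holds for $s_2$. After the arrivals $c_3,c_1,s_1,s_2$ to an empty system its total is strictly smaller, so its mean wait is strictly smaller too. By symmetry the two policies have the same matching rates.

\section{Heavy Traffic, Symmetric Matching, and Point Systems}
\label{sec.heavy}

Fix $\lambda$, $d$, and positive rates $\mu^*$ with total $\rl$. We take $\mu=\mu^*/\rho$ and let $\rho\nearrow1$.

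\begin{definition}[Complete Resource Pooling]
Complete resource pooling (CRP) holds if $\lambda_{\cU(S)}<\mu^*_S$ for all $S\neq\emptyset,\cS$.
\end{definition}

CRP implies (\ref{eqn.stable}) for all $\rho<1$, and it implies that every good type has a neighbor. Let $V^*(y)=\mu^*\cdot y-F(y)$. This function is invariant under adding multiples of $\one$. We identify $\Omega$ with the quotient $\R^J/\R\one$, and its measure is then translation invariant. On $\Omega$ the sets $S_t$ in (\ref{eqn.levels}) are proper, so CRP gives $Z^*=\int_\Omega e^{-V^*}<\infty$. Let $Y^*$ have density $e^{-V^*}/Z^*$. As in (\ref{eqn.m}), put
\[
m^*_{s,c}=\lambda_cP(\sigma_c(Y^*)=s)=\frac{\partial\log Z^*}{\partial d_{s,c}} .
\]

\begin{definition}[Symmetric Matching with Deferrals]
The arrival times of type $c$ agents are independent Poisson processes of rates $\lambda_c$ on half lines $(t_c,\infty)$. The goods form an independent i.i.d.\ sequence with probabilities $\mu^*_s/\rl$. Each good in turn takes the unmatched compatible agent with the earliest listing time, however late this is.
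\end{definition}

For $\Delta=0$ and equal $t_c$ this is the model of \cite{ckw,aw}.

\begin{theorem}[Symmetric Matching]
\label{thm.symmetric}
(i) Under CRP, for any $(t_c)$, the fraction of $(s,c)$ matches converges almost surely to $m^*_{s,c}/\rl$.

(ii) Let $\cG$ be connected. Every matrix $m\ge0$ with support $\cG$, row sums $\mu^*$ and column sums $\lambda$ equals $m^*$ for some $d$. This $d$ is unique up to replacing $d_{s,c}$ by $d_{s,c}+v_c-u_s$.
\end{theorem}

\begin{proof}
(i) Following Adan and Weiss \cite{aw}, we track the last match of each good type. Let $-y_s$ be the listing time, on list $s$, of the last agent taken by a good of type $s$. Initially $y_s=\infty$. By induction, the unmatched type $c$ agents are exactly those that arrive after $\max(t_c,-T_c(y))$. By the strong Markov property, given the matches so far they are independent Poisson processes.

Only finitely many listing times lie below any level, so each $y_s$ tends to $-\infty$. Consider the first step at which all $-y_s\ge\max_ct_c+\Delta$. From then on the $t_c$ play no role. At that step $y$ has an absolutely continuous law, since up to signs and constants its coordinates are the arrival times of $J$ distinct agents, and there are countably many choices for these agents.

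Subsequently a good of type $s$ moves $y$ to $y'=y-ue_s$ and takes an agent of type $c$ with density
\[
\lambda_c1(\sigma_c(y')=s)\,e^{-(F(y)-F(y'))},\qquad u>0 .
\]
Indeed, $\lambda_c1(\sigma_c(y')=s)$ is the intensity of unmatched type $c$ agents at listing time $-y'_s$, and $F(y)-F(y')$ is the mean number of unmatched agents listed earlier. This defines a Markov chain on $\R^J/\R\one$. Start it from the measure $e^{-V^*}$. The density of reaching $y'$ by an $(s,c)$ match is
\[
\frac{\mu^*_s}{\rl}\,\lambda_c1(\sigma_c(y')=s)\int_0^\infty e^{-V^*(y')-\mu^*_su}du=\frac{\lambda_c}{\rl}1(\sigma_c(y')=s)\,e^{-V^*(y')} .
\]
Summing over $(s,c)$ shows that the law of $Y^*$ is stationary. Integrating over $y'$ shows that an $(s,c)$ match has stationary probability $m^*_{s,c}/\rl$.

To prove irreducibility, fix $y$ and take $z$ with $\max z<\min y-\Delta$, outside a null set of ties. For $R\subseteq\cS$ let $z^R$ equal $z$ on $R$ and $y$ off $R$. If $R\ne\emptyset$, take a type $c$ with a neighbor in $R$. Then $s=\sigma_c(z^R)$ lies in $R$, so the move from $z^{R\setminus\{s\}}$ to $z^R$ has positive density. By induction, $z$ is reached from $y$ in $J$ steps with positive density. Such $z$ cover almost all of the quotient, so the stationary chain is ergodic. The ergodic theorem applies from almost every initial state, and hence from an absolutely continuous initial law.

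(ii) CRP holds, since $\lambda_{\cU(S)}\le\mu^*_S$, and equality for a proper nonempty $S$ would disconnect $\cG$. By (\ref{eqn.U}) with $\delta=0$, we have $e^{-m\cdot d}Z^*(d)=\int_\Omega e^{-U}$ for all $d\in\R^\cG$. This is invariant under $d_{s,c}\mapsto d_{s,c}+v_c-u_s$, so we may take $d=0$ on a fixed spanning tree of $\cG$.

Each difference $y_s-y_{s'}$ is then an alternating sum of the terms $y_s+d_{s,c}-T_c(y)$ along a path. Each remaining entry of $d$ is such a sum around a cycle. Hence on $\Omega$
\[
U(y)\ge\tfrac12\big(\min_{\cG}m_{s,c}\big)\big(\max_sy_s+\|d\|_\infty\big).
\]
So the integral attains its maximum over $d$, and there $m^*=m$. Adding a constant makes $d\ge0$.

For uniqueness, write $Z^*$ as $\prod_c\lambda_c$ times the integral of $e^{\lambda\cdot w-\mu^*\cdot y}$ over
\[
\{(y,w):\ y_{s_1}=0,\ w_c\le y_s+d_{s,c}\text{ on }\cG\},
\]
where $s_1$ is a fixed good type. As in the proof of Theorem \ref{thm.design}, $\log Z^*$ is concave, and the polyhedra of two solutions $d,d'$ differ by a translation $(u,v)$. Comparing the maxima of $w_c-y_s$ gives $d'_{s,c}=d_{s,c}+v_c-u_s$.
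\end{proof}

We finally consider rules that never discard a good while a compatible agent waits.

\begin{definition}[Point System]
In the point system with matrix $d$, a good of type $s$ takes the waiting compatible agent whose age $a$ and type $c$ maximize $a-d_{s,c}$, even when this maximum is negative.
\end{definition}

Any rule that ranks compatible agents by waiting time plus points $b_{s,c}$ has this form, with $d_{s,c}=\max b-b_{s,c}$.

\begin{theorem}[Heavy Traffic]
\label{thm.heavy}
Under (\ref{eqn.stable}) the point system is stable, and on the same arrivals no agent waits longer in it than under deferred FCFS. Under CRP, as $\rho\nearrow1$, both systems have matching rates that converge to $m^*$, and mean waits $1/\rd+O(1)$ for every type.
\end{theorem}

\begin{proof}
Let $A$ and $A'$ be the sets of waiting agents under deferred FCFS and in the point system. Suppose that $A'\subseteq A$. An agent taken from $A$ ranks highest in $A$. If it belongs to $A'$, it ranks highest there and is taken too. So $A'\subseteq A$ always. This proves the first claim, and shows that the pair regenerates when $A=\emptyset$.

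On $\Omega$, $e^{-V}$ increases to $e^{-V^*}$ as $\rho\nearrow1$, and $e^{-V^*}$ decays exponentially. So $Y^0$ converges to $Y^*$ in total variation, with bounded means. We have $\sigma_c(Y)=\sigma_c(Y^0)$ and $T_c(Y)=M+T_c(Y^0)$. Theorem \ref{thm.rates} now gives both claims for deferred FCFS.

In steady state $E|A|=\rl/\rd+O(1)$, while $E|A'|\ge\rl/\rd$ by Proposition \ref{prop.lower}. Hence
\begin{equation}
\label{eqn.deficit}
E|A\setminus A'|\le K_0
\end{equation}
for a constant $K_0$, as $\rho\nearrow1$. Little's law gives the claim on mean waits in the point system.

It remains to find the matching rates $m'$ of the point system. Observe the stationary pair just before a good arrives. Let $f_n$ be the fraction of the next $n$ goods that make $(s,c)$ matches in the point system, so that $Ef_n=m'_{s,c}/\rmu$. Both systems serve each type in order of arrival. Thus $A'$ is obtained from $A$ by deleting the oldest $k_c$ agents of each type $c$, for a random vector $k$. By (\ref{eqn.deficit}), $P(|k|>K)\le K_0/K$.

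By Theorem \ref{thm.product}, after a shift of time by $M$, the agents of $A$ together with the future agents form Poisson processes on $(-T_c(Y^0),\infty)$. For a fixed vector $j\in\mathbb{Z}_+^I$, delete the first $j_c$ agents of each type and run the symmetric matching with the next $n$ goods. Let $f_n^j$ be the resulting fraction of $(s,c)$ matches, and put
\[
\epsilon_n^j(y)=E\big[\,|f_n^j-m^*_{s,c}/\rl|\ \big|\ Y^0=y\big].
\]
This function is bounded by $1$ and does not depend on $\rho$. By Theorem \ref{thm.symmetric}(i), it tends to $0$ for every $y$ as $n\to\infty$.

Since $M\to\infty$ in probability, $A$ contains at least $K+n$ agents of every type with probability tending to $1$. If this happens and $|k|\le K$, the next $n$ goods make the same choices in the point system as in the symmetric matching, so $f_n=f_n^k$. Therefore
\[
\limsup_{\rho\nearrow1}\Big|\frac{m'_{s,c}}{\rmu}-\frac{m^*_{s,c}}{\rl}\Big|\le\frac{K_0}K+\sum_{|j|\le K}E\epsilon_n^j(Y^*).
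\]
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

Theorems \ref{thm.symmetric} and \ref{thm.heavy} describe what points can do in heavy traffic. They can produce any matrix with the correct sums and connected support. Two point systems on the same graph produce the same matrix exactly when their points differ by $v_c-u_s$. In particular, points that depend only on the agent's type leave the limiting FCFS matching rates unchanged.

\section{An Example with Two Regions}
\label{sec.example}

Each of two regions has agents of rate $\lambda$ and goods of rate $\mu$, with $\epsilon=\mu-\lambda>0$. An agent joins the local list at once, and joins the other list after a time $\tau>0$.

There are three feasible trees. The first has $y=(0,0)$ and flows $\lambda,\lambda,\epsilon,\epsilon$. The others have $y=(\tau,0)$ or $y=(0,\tau)$, and flows $\mu,-\epsilon,\lambda,2\epsilon$, where $-\epsilon$ is on the edge between the regions. Theorem \ref{thm.trees} gives
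\[
B^{-1}=\frac{\mu^2}{\epsilon^2}-2\cdot\frac{\lambda\mu\,e^{-\epsilon\tau}}{2\epsilon^2}=\frac{1-\rho e^{-\epsilon\tau}}{(1-\rho)^2}.
\]
Let $q$ be the fraction of agents matched outside their region. From (\ref{eqn.m}) and (\ref{eqn.mgf}),
\[
q=\frac{1-\rho}{2(e^{\epsilon\tau}-\rho)},\qquad
\tau=\frac1\epsilon\log\Big(\rho+\frac{1-\rho}{2q}\Big),\qquad
EW_c=\frac{1-q(1+\lambda\tau)}{\epsilon}.
\]
For $\mu=1$ and $\lambda=0.95$ we get:
\[
\begin{array}{l|cccccc}
q&0.5&0.25&0.1&0.05&0.01&0\\ \hline
\tau&0&0.98&3.65&7.43&24.77&\infty\\
EW_c&10&10.36&11.07&11.94&15.09&20
\end{array}
\]
The first and last columns are the cases without deferrals. Random splitting has mean wait $20$ for every $q$, and no policy has an overall mean below $10$. With deferrals, matching only one agent in ten outside its region retains about $89\%$ of the gain from complete pooling.

As $\rho\nearrow1$ we have $q\to1/(2(1+\lambda\tau))$. By Theorem \ref{thm.heavy}, this is also the limit for the point system that credits local agents with $\tau$ extra units of waiting time. In the same limit $m\cdot d=2\lambda q\tau\to\lambda\tau/(1+\lambda\tau)$, while purely local matching has $m'\cdot d=0$. Letting $\tau\to\infty$ shows that the constant $J-1$ in Corollary \ref{cor.cost} is sharp for $J=2$.

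\end{document}
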